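\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\uu}{\langle u\rangle}

\begin{document}

\title{THE THERMAL DIFFUSION REGIME OF A BROWNIAN GAS COUPLED TO ITS HEAT
BATH, FAR FROM EQUILIBRIUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip 1.5ex

\begin{abstract}
We prove that the Fokker--Planck equation for Brownian motion in a
temperature gradient, coupled to the energy equation of the heat bath,
reduces at large friction to a nonlinear system of thermal diffusion
equations. The proof holds in a three-dimensional periodic box, for smooth
temperature and density variations of any size, temperature dependent
coefficients and non-Maxwellian initial velocities. It gives existence of the
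kinetic solution, the optimal rate of convergence, an expansion to all orders,
and the limits of the fluxes and of the entropy produced. For a sufficiently
dilute suspension the solution exists for all times and the error bounds are
uniform in time, whatever the initial temperature profile.
\end{abstract}

\section{Introduction}

In 1994, P\'erez-Madrid, Rub\'{\i} and Mazur \cite{PRM} obtained from
non-equilibrium thermodynamics the Fokker--Planck equation of Zubarev and
Bashkirov \cite{ZB}, together with an equation for the temperature of the
bath on which the particles react. They passed to the thermal diffusion regime
by assuming a displaced Maxwellian and by neglecting inertia and the flux of
kinetic energy. For a {\it prescribed} temperature field this passage is now
well understood. Widder and Titulaer \cite{WT} gave a systematic expansion,
and Hottovy {\it et al.} \cite{HMVW} a convergence theorem. Celani {\it et
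al.} \cite{CBEA} found that the entropy production retains an `anomalous'
term in the limit, a result proved and extended by Birrell \cite{Bi}.

Much less is known when the temperature is itself an unknown. The closest work
is that of Favre, Pirner and Schmeiser \cite{FPS}, who couple a relaxation
model to a heat equation. They prove existence in one dimension and linear
stability of equilibrium, and carry out the diffusion limit formally. Mu and
Wang \cite{MW} construct global solutions near equilibrium for a
Fokker--Planck equation exchanging energy with a fluid (see also \cite{LNX}).
Recent quantitative and large-data diffusion limits for particles in a fluid
\cite{CJ,LW} concern an isothermal bath. Esposito {\it et al.} \cite{EGLM}
derive coupled diffusion equations for mass and energy rigorously, for a
Boltzmann gas among fixed scatterers which take up no energy.

In this paper we establish the thermal diffusion regime for the full nonlinear
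system of ref.~\cite{PRM}, without assuming it to be close to equilibrium. To
our knowledge this is the first such proof for a kinetic equation coupled to a
heat conducting bath. In section 2 we write down the equations. In section 3
we state the result and study the limiting system. In section 4 we construct
an approximate solution by the classical method of Hilbert and Grad
\cite{Gr,La}. Section 5 contains the main step, a stability estimate for this
solution. As in the work of Caflisch \cite{Ca}, large velocities are
controlled by a second, hotter Maxwellian. Here, however, the two Maxwellians
are combined into a single time dependent weight. This preserves the
Onsager--Casimir cancellation between gas and bath, allows infinite times, and
requires no bound on the ratio of the extreme temperatures such as is used in
ref.~\cite{GJJ}. The nonlinear equations are solved in section 6. Finally, in
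section 7 we obtain the entropy production and the heat conductivity.

\section{The Brownian gas and the heat bath as a closed system}

Consider Brownian particles with distribution $f(r,u,t)$ in a bath at rest,
with temperature $T(r,t)$ and constant heat capacity $c>0$ per unit volume.
The position $r$ lies in a periodic cube and $u\in\mathbb R^3$. We set the
particle mass and Boltzmann's constant equal to one, and write
$\nabla=\p/\p r$, $\p=\p/\p u$, $\uu=(1+u^2)^{1/2}$, $j[f]=\int uf\,du$ and
\begin{equation}
M_T=(2\pi T)^{-3/2}e^{-u^2/2T},\qquad \cL_Tf=\p\cdot(uf+T\p f).
\end{equation}
The balance equations for $U=(f,T)$ are
\begin{equation}\label{kin}
\p_tf+\e^{-1}u\cdot\nabla f+\p\cdot J=0,\qquad
c\,\p_tT+\nabla\cdot q+\int u\cdot J\,du=0,
\end{equation}
where the flux in velocity space and the heat flux are given by
\begin{equation}\label{flux}
\begin{split}
J&=-\e^{-1}f\nabla\phi(T)-\e^{-2}\beta(T)(uf+T\p f),\\
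q&=-\lambda(T)\nabla T+\e^{-1}\gamma(T)j[f].
\end{split}
\end{equation}
Here $\beta>0$, $\lambda>0$ and $\gamma$ are arbitrary smooth functions of
$T>0$, and the Onsager--Casimir relation reads
\begin{equation}\label{OC}
T\phi'(T)=\gamma(T).
\end{equation}
For $\e=1$ these are eqs.~(2.5), (2.8), (3.11), (4.5) and (4.6) of
ref.~\cite{PRM}, with the kinetic energy of the particles retained. The
parameter $\e$ is introduced by $\beta\to\beta/\e$, $\lambda\to\e\lambda$,
$t\to t/\e$. It measures the persistence length of a particle in units of the
box, at a fixed ratio of the diffusivities of heat and of particles.

The densities of mass and energy depend linearly on $U$, and are conserved:
\begin{gather}
PU=\Big(\int f\,du,\ cT+\tfrac12\int u^2f\,du\Big),\qquad
\p_tPU+\nabla\cdot\Phi=0,\label{cons}\\
\Phi=\Big(\e^{-1}j[f],\ q+\tfrac12\e^{-1}\int u^2uf\,du\Big).
\end{gather}
The entropy and its source strength are
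\begin{equation}\label{ent}
\mathcal S=\int\Big(c\ln T-\int f\ln f\,du\Big)dr,\qquad
\sigma=\lambda\frac{|\nabla T|^2}{T^2}
+\frac{\beta}{\e^2T}\int\frac{|uf+T\p f|^2}{f}\,du .
\end{equation}

\section{The thermal diffusion equations and their range of validity}

The limiting density $n$ and temperature $\Theta$ will be shown to obey
\begin{equation}\label{lim}
\p_tn+\nabla\cdot J_D=0,\qquad \p_tE+\nabla\cdot J_E=0,\qquad
E=(c+\tfrac32n)\Theta,
\end{equation}
with the fluxes
\begin{gather}
J_D=-D\nabla n-D_T\nabla\Theta/\Theta,\qquad
J_E=(\tfrac52\Theta+\gamma)J_D-(\lambda+\lambda_B)\nabla\Theta,\label{limflux}\\
D=\Theta/\beta,\qquad D_T=nD(1+\gamma/\Theta),\qquad
\lambda_B=\tfrac56nD.\label{coef}
\end{gather}
All coefficients are evaluated at $\Theta$. We put $w=(n,E)$. We shall say
that a function {\it decays} if it and each of its derivatives tend to zero
exponentially in time, uniformly in $r$; the rate may depend on the
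derivative. Our hypotheses are the following.

\noindent (a) The initial state $U_{in}=(f_{in},T_{in})$ is smooth and
independent of $\e$, with $T_{in}>0$, $f_{in}\ge0$ and $\int f_{in}\,du>0$.
For some $T_+$, the function $f_{in}$ and each of its derivatives are
$O(M_{T_+})$.

\noindent (b) Equations (\ref{lim}) with $w(0)=PU_{in}$ have a smooth
solution with $n,\Theta>0$ for $0\le t\le\tau$. We allow $\tau=\infty$ if
$w-w_\infty$ decays for a constant state with $n_\infty,\Theta_\infty>0$.

We increase $T_+$ so that it exceeds $T_{in}$ and $\Theta$, and define
\begin{equation}
T_*=2T_+,\qquad G=M_{T_*},\qquad
\|f\|_G^2=\sum_{|\alpha|\le2}\iint\frac{|\nabla^\alpha f|^2}{G}\,du\,dr .
\end{equation}
By a solution of eqs.~(\ref{kin}) we mean one with $T>0$ which is continuous
in time for the norm $\|U\|=\|f\|_G+\|T\|_{H^2}$, and for which
$\|\p f\|_G+\|T\|_{H^3}$ is locally square integrable in time. Here $H^l$ is
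the Sobolev space in $r$. The result of this paper is then as follows.

{\it
\noindent 1. Under hypotheses (a) and (b), and for all sufficiently small
$\e$, eqs.~(\ref{kin}) have a unique solution with initial state $U_{in}$ on
the whole interval of hypothesis (b), and $f\ge0$.

\noindent 2. With constants $C,\kappa>0$ independent of $\e$ and $t$,
\begin{align}
\|U-(nM_\Theta,\Theta)\|&\le C(\e+e^{-\kappa t/\e^2}),\label{r1}\\
\|PU-w\|_{H^2}&\le C\e,\label{r2}\\
\|\Phi-(J_D,J_E)\|_{H^1}&\le C(\e+\e^{-1}e^{-\kappa t/\e^2}).\label{r3}
\end{align}
The order $\e$ in (\ref{r2}) is in general optimal, and becomes $\e^2$ if
$f_{in}$ is even in $u$. For every $K$ the expansion (\ref{Ua}) below
represents $U$ with an error $O(\e^{K+1})$, uniformly in $t$.

\noindent 3. The entropy produced between any two positive times converges to
that produced by eqs.~(\ref{lim}), with the source strength (\ref{sig0}).

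\noindent 4. Hypothesis (b) always holds for some $\tau>0$. If
$(f_*,T_{in})$ is any pair satisfying (a), then (b) holds with $\tau=\infty$
for $f_{in}=zf_*$ and all sufficiently small $z>0$.
}

We do not prove that (b) holds with $\tau=\infty$ at arbitrary concentration,
and the threshold for $\e$ depends on the data.

Let us first deal with statement 4, which concerns eqs.~(\ref{lim}) alone. The
entropy density $s_0(w)=(c+\frac32n)\ln\Theta-n\ln n$ has the negative
definite Hessian $-\mathbf B$, where
$dw\cdot\mathbf B\,dw=dn^2/n+(c+\frac32n)\,d\Theta^2/\Theta^2$. The
thermodynamic forces are
$\nabla s_0'(w)=(\frac32\nabla\ln\Theta-\nabla\ln n,\nabla\Theta^{-1})$. With
$\eta=\frac52\Theta+\gamma$, eqs.~(\ref{limflux}) read
\begin{equation}\label{ons}
\begin{pmatrix}J_D\\J_E\end{pmatrix}=\mathbf L\nabla s_0'(w),\qquad
\mathbf L=nD\begin{pmatrix}1&\eta\\\eta&\eta^2\end{pmatrix}
+\begin{pmatrix}0&0\\0&(\lambda+\lambda_B)\Theta^2\end{pmatrix}>0 .
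\end{equation}
Thus $\p_tw=\nabla\cdot(\mathbf A\nabla w)$, where $\mathbf A=\mathbf{LB}$ has
positive eigenvalues and $\mathbf{BA}>0$. Such a parabolic system has, for
smooth data, a unique local smooth solution. The solution continues as long as
it is bounded in $H^3$ and its values stay in a compact part of the domain of
parabolicity (ref.~\cite{Ta}, ch.~15). This gives the first part of
statement 4.

We shall also need linear systems
\begin{equation}\label{linpar}
\p_tv=\nabla\cdot(\mathbf A\nabla v+bv+g),\qquad \int v\,dr=0,
\end{equation}
with smooth bounded coefficients and with $\mathbf B$, $\mathbf{BA}$ uniformly
positive. Their solutions are smooth for all times. Suppose that $b$, $g$ and
the derivatives of $\mathbf A$ and $\mathbf B$ decay, and let
$e_l=\sum_{|\alpha|\le l}\int\nabla^\alpha v\cdot\mathbf B\nabla^\alpha v\,dr$.
Partial integration and Poincar\'e's inequality give
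$\dot e_l+c_0\|v\|^2_{H^{l+1}}\le Ce^{-\nu t}(e_l+1)$ for some $c_0,\nu>0$.
Hence $v$ decays.

Now put $n=z\bar n$. In the variables $(\bar n,E)$ the matrix $\mathbf A$ and
the initial data are smooth in $z$ down to $z=0$. At $z=0$ the temperature
obeys $c\,\p_t\Theta=\nabla\cdot(\lambda\nabla\Theta)$. This scalar equation
has a global smooth solution, which lies between the extremes of $T_{in}$ and
has bounded derivatives \cite{LSU}. Its deviation from the mean decays, by
Poincar\'e's inequality and interpolation. The density $\bar n$ is then
positive by the maximum principle, and its deviation from the mean decays by
the scalar case of eq.~(\ref{linpar}).

The values of this solution lie in a compact set on which $\mathbf A$ is upper
triangular with positive diagonal. With the constant matrix
$\mathbf B={\rm diag}(1,\Lambda)$ and $\Lambda$ large, $\mathbf{BA}$ therefore
has positive symmetric part near this set, also for small $z$. The $H^3$
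energy estimate for the difference of two solutions shows that, on any fixed
time interval, the solution for small $z$ exists and is within $O(z)$ of that
for $z=0$. Its deviation $v$ from its mean can thus be made as small as we
please in $H^3$ at some fixed time. From then on we freeze $\mathbf A$ at the
mean value. The Sobolev product and interpolation inequalities give,
uniformly in $z$,
\begin{equation}
\dot e_l+c_0\|v\|_{H^{l+1}}^2\le C_l\|v\|_{H^2}\|v\|_{H^{l+1}}^2,\qquad l\ge2 .
\end{equation}
The cases $l=2,3$ yield global existence and exponential decay in $H^3$. For
every higher $l$ the right hand side is then eventually absorbed by the left.
This proves statement 4.

\section{The Hilbert expansion and the initial layer}

We write eqs.~(\ref{kin}) as $\e^2\p_tU=Q(U)+\e Q_1(U)+\e^2Q_2(U)$, where
\begin{equation}
Q(U)=\beta(T)\Big(\cL_Tf,\ c^{-1}\!\int(u^2-3T)f\,du\Big).
\end{equation}
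Note that $PQ\equiv0$, while $PQ_1$ and $PQ_2$ are divergences. We look for an
approximate solution
\begin{equation}\label{Ua}
U_a=(f_a,T_a)=\sum_{k=0}^K\e^k\big[U_k(t)+I_k(s)\big],\qquad s=t/\e^2,
\end{equation}
with $U_k=(f_k,T_k)$ and $U_0=(nM,\Theta)$, where from now on $M=M_\Theta$.
The series $\sum\e^kU_k$ is to satisfy the equations order by order at fixed
$t$, and the whole series at fixed $s$. Statements about decay in $t$ refer to
the case $\tau=\infty$.

Consider first the $U_k$, taking each $f_k$ to be $M$ times a polynomial in
$u$. The first component of $Q'(U_0)(h,\theta)$ is
$\beta\cL_\Theta(h-\theta n\,\p M/\p\Theta)$, and the second is fixed by
$PQ'=0$. The operator $\cL_\Theta$ multiplies a Hermite function of degree $l$
by $-l$. The range of $Q'(U_0)$ is therefore $\ker P$. Its kernel consists of
the variations $(\p U_0/\p w)v$, which $P$ maps to $v$. The equation of order
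$k$ prescribes $Q'(U_0)U_k$ in terms of $U_0,\dots,U_{k-1}$. It is solvable
precisely when the conservation law (\ref{cons}) holds at order $k-2$, which
for $k=1$ is true because $f_0$ is even. Then
\begin{equation}\label{Uk}
U_k=V_k+(\p U_0/\p w)\,w_k,\qquad PV_k=0,
\end{equation}
where $V_k$ is known and $w_k=PU_k$ is still free.

The flux $\Phi$ at order $k$ involves $f_{k+1}$ only through its part odd in
$u$. With $[\ ]_k$ the coefficient of $\e^k$ and $f_{-1}=0$, this part obeys
\begin{equation}\label{odd}
\begin{split}
\beta\cL_\Theta f^{odd}_{k+1}={}&
\big[u\cdot\nabla f^{even}-\nabla\phi(T)\cdot\p f^{even}\big]_k
+\p_tf_{k-1}^{odd}\\
&-\sum_{l=1}^k[\beta(T)\cL_T]_l\,f^{odd}_{k+1-l}.
\end{split}
\end{equation}
For $k=0$ the right hand side is a sum of Hermite functions of degrees one and
three, and one finds
\begin{equation}\label{f1}
f_1^{odd}=\frac{M}{\Theta}\,u\cdot\Big[J_D-\frac{n}{3\beta}
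\Big(\frac{u^2}{2\Theta}-\frac52\Big)\nabla\Theta\Big].
\end{equation}
Using $\int u^4M\,du=15\Theta^2$ and $\int u^6M\,du=105\Theta^3$, we obtain
\begin{equation}
j[f_1]=J_D,\qquad
\tfrac12\int u^2uf_1\,du=\tfrac52\Theta J_D-\lambda_B\nabla\Theta .
\end{equation}
The conservation law at order zero is thus eq.~(\ref{lim}).

For $k\ge1$, $w_k$ enters eq.~(\ref{odd}) and $[\Phi]_k$ linearly, through
$f_k^{even}$ and $T_k$. Its gradient enters exactly as $\nabla w$ does for
$k=0$, while $w_k$ itself is always multiplied by $\nabla w$ or $f_1^{odd}$.
The conservation law at order $k$ is consequently an equation of the form
(\ref{linpar}) for $w_k$. Here $b$ decays, and so do $g$ and $V_k$ if
$U_1,\dots,U_{k-1}$ do. By induction all $U_k$ with $k\ge1$ decay, provided
that the initial values $w_k(0)$ have zero mean.

These initial values are fixed by the layer. Let $\cG$ be the class of smooth
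functions of $(r,u)$ all of whose derivatives are $O(M_{T'})$ for every
$T'>T_+$. Decay in $s$ will refer to each of the corresponding bounds. The
state $\bar U=(\bar f,\bar T)=U_0(0)+I_0$ solves $\p_s\bar U=Q(\bar U)$ with
$\bar U(0)=U_{in}$. Since $P\bar U=w(0)$, we have
\begin{equation}\label{Tbar}
\p_s\bar T=-\beta(\bar T)\,(2+3n(0)/c)\,(\bar T-\Theta(0)).
\end{equation}
Thus $\bar T$ stays between $T_{in}$ and $\Theta(0)$, and $\bar T-\Theta(0)$
decays.

The propagator of $\p_sh=\beta(\bar T)\cL_{\bar T}h$ between two times is
\begin{equation}\label{mehler}
h\longmapsto\int M_\vartheta(u-e^{-b}u')\,h(u')\,du',\qquad
b=\int\beta(\bar T)\,ds,
\end{equation}
where $\vartheta/(1-e^{-2b})$ is an average of $\bar T$. For $T'>T_+$ it takes
$M_{T'}$ to $M_{e^{-2b}T'+\vartheta}\le CM_{T'}$. It also preserves the
Gaussian bounds on velocity derivatives: these are placed on $h$ if $b\le1$,
and on the kernel if $b\ge1$. If $\int h\,du=0$ we may subtract
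$M_\vartheta(u)$ from the kernel, and the mean value theorem gains a factor
$e^{-b}$. It follows that a solution of
\begin{equation}\label{OU}
\p_sh=\beta(\bar T)\cL_{\bar T}h+g,\qquad h(0)\in\cG,
\end{equation}
decays whenever $g$ and $\int h\,du$ do. Indeed, Duhamel's formula applies to
$h-M_{\Theta(0)}\int h\,du$, which has zero mass and a decaying source of zero
mass. Derivatives in $r$ are treated by induction, their commutators being
included in $g$. Taking $h=\bar f-f_0(0)$, we see that $I_0$ decays.

For $k\ge1$ the layer equation is
\begin{equation}\label{Ik}
\p_sI_k=Q'(\bar U)I_k+R_k,\qquad I_k(0)=-U_k(0).
\end{equation}
The source $R_k$ vanishes when $I_0,\dots,I_{k-1}$ do, and otherwise depends
polynomially on $s$, so that it decays. Since $PQ\equiv0$, $PR_k$ comes only
from $Q_1$ and $Q_2$. It is therefore a divergence, and involves only orders
below $k$. We may thus choose
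\begin{equation}\label{wk0}
w_k(0)=\int_0^\infty PR_k\,ds,
\end{equation}
which has zero mean. Then $PI_k=-\int_s^\infty PR_k\,ds'$ decays and has zero
mean. The temperature component of $I_k$ obeys the linearization of
eq.~(\ref{Tbar}) with a decaying source, and hence decays. The other component
then obeys an equation of the form (\ref{OU}), and decays as well. This
completes the induction.

By construction $U_a(0)=U_{in}$, and the total mass and energy of $U_a$ are
exactly constant. For small $\e$, $T_a$ lies in a compact subset of $(0,T_*)$
independent of $K$. Let
\begin{equation}
\omega=e^{-\nu t},
\end{equation}
with $\nu>0$ so small that the finitely many quantities decaying in $t$ which
we use are all $O(\omega^2)$. If $\tau<\infty$ we take $\nu=1$.

When $U_a$ is substituted into eqs.~(\ref{kin}) it leaves a residual $R_a$,
which we bound by Taylor's formula in $\e$. For $\sum\e^kU_k$ this is applied
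at fixed $t$, and the remainder in $\e^2R_a$ is $O(\e^{K+1}\omega^2)$. For the
change caused by the layer it is applied at fixed $s$, and the remainder is
$\e^{K+1}$ times a polynomial in $s$ times a decreasing exponential of $s$.
For small $\e$ we therefore have
\begin{equation}\label{res}
\|R_a(t)\|\le C\e^{K-1}\omega^2 .
\end{equation}

\section{Stability of the expanded solution}

The equations linearized about $U_a$, for a perturbation $Z=(h,\theta)$ with
$Z(0)=0$, are
\begin{equation}\label{lin}
\begin{split}
\p_th+\e^{-1}u\cdot\nabla h+\p\cdot J^L&=\p\cdot S_0+S_1,\\
c\,\p_t\theta+\nabla\cdot q^L+\int u\cdot J^Ldu&=S_2,
\end{split}
\end{equation}
where, with coefficients evaluated at $T_a$,
\begin{equation}\label{JL}
\begin{split}
J^L={}&-\e^{-1}\big[h\nabla\phi+f_a\nabla(\phi'\theta)\big]\\
&-\e^{-2}\big[\beta\,(uh+T_a\p h+\theta\,\p f_a)
+\beta'\theta\,(uf_a+T_a\p f_a)\big],\\
q^L={}&-\nabla(\lambda\theta)+\e^{-1}\big(\gamma j[h]+\gamma'\theta j[f_a]\big).
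\end{split}
\end{equation}
We consider only sources $S$ which supply no total mass or energy, so that
$\int PZ\,dr=0$ at all times.

The second variation of the entropy suggests the weight $1/M$ for $h^2$. In a
temperature gradient, however, free flight then produces a term of order
$\e^{-1}|u|^3$, whereas friction controls only $\e^{-2}u^2$. We use instead
the weight $1/N$, with
\begin{equation}\label{N}
N=M+\delta G,\qquad \delta=\e^2\omega^2 .
\end{equation}
Any polynomial times $M$ is $O(G)$, and $M^{3/4}(\delta G)^{1/4}\le N$. Hence
\begin{equation}\label{Nprop}
\delta G\le N\le CG,\qquad |\p N|\le C|u|N,\qquad
\uu M\le C\delta^{-1/4}N .
\end{equation}
We define $|h|_N^2=\int h^2N^{-1}du$ and
\begin{gather*}
\|h\|_l^2=\sum_{|\alpha|\le l}\int|\nabla^\alpha h|_N^2\,dr,\qquad
\mathcal D_l[h]^2=\sum_{|\alpha|\le l}\iint N\,|\p(N^{-1}\nabla^\alpha h)|^2du\,dr,\\
\|Z\|_{\mathcal X_l}^2=\sup_t\big(\|h\|_l^2+\|\theta\|_{H^l}^2\big)
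+\int_0^\tau\big(\mathcal D_l[h]^2+\|\theta\|_{H^{l+1}}^2\big)dt,\\
\|S\|_{\mathcal Y_l}=\Big(\int_0^\tau\big(\|S_0\|_l^2+\|S_2\|_{H^{l-1}}^2\big)dt\Big)^{1/2}
+\int_0^\tau\|S_1\|_l\,dt .
\end{gather*}
We shall show that, for small $\e$,
\begin{equation}\label{stab}
\|Z\|_{\mathcal X_2}\le C\e^{-p}\|S\|_{\mathcal Y_2},\qquad
\mbox{with $p$ independent of $K$.}
\end{equation}
The constants $C$ and the threshold for $\e$ may depend on $K$.

Let us begin with two inequalities in velocity space. For any Maxwellian and
any function $\Gamma(u)$, partial integration gives
\begin{equation}\label{ibp}
2\int M_T\,\Gamma\,u\cdot\p\Gamma\,du=\int(u^2/T-3)\,\Gamma^2M_T\,du,
\end{equation}
and therefore
$\int u^2\Gamma^2M_T\,du\le\int(6T\Gamma^2+4T^2|\p\Gamma|^2)M_T\,du$. Applied
to both terms of $N$, this yields
\begin{equation}\label{mom}
|\uu h|_N+|\p h|_N\le C\big(|h|_N+|N\p(h/N)|_N\big).
\end{equation}
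Furthermore, uniformly in $\delta$,
\begin{equation}\label{poin}
\int\uu^2\Gamma^2N\,du\le C\int|\p\Gamma|^2N\,du\qquad
\mbox{if }\int\Gamma M\,du=0 .
\end{equation}
For the term $M$ this follows from the moment bound just given and the
Gaussian Poincar\'e inequality, by which the variance of $\Gamma$ under $M_T$
is at most $T\int|\p\Gamma|^2M_T\,du$. For the term $\delta G$ we need in
addition to bound $\Gamma_G=\int\Gamma G\,du$, and we have
\[
\Gamma_G^2=\Big(\int(\Gamma-\Gamma_G)M\,du\Big)^2
\le C\int(\Gamma-\Gamma_G)^2G\,du\le C\int|\p\Gamma|^2G\,du .
\]

We next divide the time interval. Suppose that $I_k=O(e^{-2\kappa_ks})$ in
the finitely many bounds needed in eq.~(\ref{close}) below, and put
\begin{equation}
t_\e=\frac{2\e^2\ln(1/\e)}{\min(\kappa_0,\kappa_1)} .
\end{equation}
For $t\ge t_\e$ we have, uniformly in $r$,
\begin{equation}\label{close}
|T_a-\Theta|+|\nabla(T_a-\Theta)|+|\uu(f_a-nM)|_N+|\p(f_a-nM)|_N\le C\e\omega .
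\end{equation}
For the terms $U_k$ this follows from $N\ge M$. For the layer terms we use
$N\ge\delta G$ and $e^{-\kappa_ks}\le\omega^2$. The term $\e^kI_k$ then
contributes at most $C\e^{k-1}\omega e^{-\kappa_ks}$, and
$e^{-\kappa_ks}\le\e^2$ for $k=0,1$.

For $t\le t_\e$ a rough estimate is sufficient. Put $\psi=h/G$, so that
\[
uh+T_a\p h=T_aG\,\p\psi+(1-T_a/T_*)\,uG\psi .
\]
We multiply eqs.~(\ref{lin}) by $\psi$ and $\theta$ respectively. In the first
we use $T_a<T_*$ and eq.~(\ref{ibp}), and in the second
$\int u\cdot\p h\,du=-3\int h\,du$. With
$\mathcal N_1=\iint G\psi^2du\,dr$ and $\mathcal N_2=\int\theta^2dr$, Young's
inequality gives
\begin{equation}\label{rough}
\begin{split}
\dot{\mathcal N}_1+c_0\e^{-2}\!\iint G|\p\psi|^2du\,dr
&\le C_0\e^{-2}(\mathcal N_1+\mathcal N_2)+C_0\|\nabla\theta\|_{L^2}^2\\
&\quad+C_0\big(\|S_0\|_0^2+\|S_1\|_0\,\mathcal N_1^{1/2}\big),\\
\dot{\mathcal N}_2+c_0\|\nabla\theta\|_{L^2}^2
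&\le C_0\e^{-2}(\mathcal N_1+\mathcal N_2)+C_0\|S_2\|_{H^{-1}}^2 .
\end{split}
\end{equation}
Since $U_a=U_0+I_0+O(\e)$, the constants $c_0$, $C_0$ are independent of $K$
when $\e$ is small. We add a large multiple of the second inequality to the
first. Gronwall's lemma then gives a growth factor $\exp(C_1t/\e^2)$, with
$C_1$ independent of $K$. At $t=t_\e$ this is a fixed power of $1/\e$. The
passage from the weight $G$ to $N$ costs at most a factor $C/\e$ in the norms.
We have thus obtained the analogue of (\ref{stab}) for $\mathcal X_0$ and
$\mathcal Y_0$ on $[0,t_\e]$.

Inequalities (\ref{rough}), and their analogues for derivatives in $r$, hold
on every bounded time interval. At fixed $\e$ they give existence and
uniqueness for eqs.~(\ref{lin}), by Galerkin approximation with Fourier modes
and the Hermite functions of $G$. The energy identities may be derived for
sources smooth in $r$, and the estimates extended by density.

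We now come to the times $t\ge t_\e$. Put $F=h/(nN)$ and decompose it as
\begin{equation}\label{dec}
F=F_0+\Gamma,\qquad F_0=\xi+\theta\,\frac{u^2-3\Theta}{2\Theta^2},\qquad
\xi=\int FM\,du .
\end{equation}
Then $F_0$ is even in $u$, and eq.~(\ref{poin}) applies to $\Gamma$. We
introduce
\begin{gather}
X=\p\Gamma=\p F-\theta u/\Theta^2,\qquad
x^2=\int N|X|^2du,\qquad y=|\xi|+|\theta|,\\
\cE=\frac12\int\Big(\int nNF^2du+\frac{c\,\theta^2}{\Theta^2}\Big)dr .
\end{gather}
The quantity $X$ plays the part of the thermodynamic force in velocity space.
Note that $\int y^2dr\le C\cE$ and $|\uu h|_N+|\p h|_N\le C(x+y)$. We multiply
eqs.~(\ref{lin}) by $F$ and $\theta/\Theta^2$. Omitting the sources for the
moment, we obtain the exact balance
\begin{equation}\label{bal}
\dot\cE=\int\Big[W+\int J^L\cdot X\,du
+q^L\cdot\nabla\frac{\theta}{\Theta^2}\Big]dr,
\end{equation}
where
\[
W=-\frac12\int F^2(\p_t+\e^{-1}u\cdot\nabla)(nN)\,du
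-\frac{c\,\theta^2\p_t\Theta}{\Theta^3}.
\]
We estimate the three contributions in turn.

In $W$ we have $|\p_t(nN)|\le C\omega^2\uu^2N+C\delta G$ and
$|\nabla(nN)|\le C\omega^2(N+\uu^2M)$. The term $F_0^2\,u\cdot\nabla(nN)$ is
odd in $u$ and drops out. The term containing $F_0\Gamma$ is
$O(\e^{-1}\omega^2xy)$. The term containing $\Gamma^2$, which has the cubic
growth, is $O(\e^{-1}\omega^2\delta^{-1/4}x^2)$ by eqs.~(\ref{Nprop}) and
(\ref{poin}). Hence
\begin{equation}\label{W}
|W|\le C\big(\e^{-3/2}x^2+\e^{-1}\omega xy+\omega^2y^2\big).
\end{equation}

For the second contribution, eq.~(\ref{close}) gives, with coefficients now
evaluated at $\Theta$,
\[
J^L=-\e^{-2}\beta\,(uh+\Theta\p h+\theta n\p M)-\e^{-1}n\phi'M\nabla\theta+J',
\]
where $|J'|_N\le C\e^{-1}\omega(x+y)+C|\nabla\theta|$. Direct substitution
shows that
\begin{equation}\label{key}
uh+\Theta\p h+\theta n\p M=n\Theta NX+n\,\delta G\,u
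\Big[\frac\theta\Theta+\Big(1-\frac\Theta{T_*}\Big)(F_0+\Gamma)\Big].
\end{equation}
We multiply this by $X$ and integrate over $u$. The first term gives
$n\Theta x^2$. The terms with $\theta$ and $F_0$ are $O(\delta^{1/2}xy)$. By
eq.~(\ref{ibp}), the term with $\Gamma$ is a positive multiple of
$\delta\int(u^2/T_*-3)\Gamma^2G\,du$. Its integrand is negative only for
$u^2<3T_*$, where $G\le CM$, so that this term is at least $-C\delta x^2$. We
conclude that
\begin{equation}\label{JX}
\begin{split}
\int J^L\cdot X\,du\le{}&-\e^{-2}\beta n\Theta x^2
-\e^{-1}n\phi'\,\nabla\theta\cdot\!\int MX\,du\\
&+C\big(\e^{-1}x^2+\e^{-1}\omega xy+x|\nabla\theta|\big).
\end{split}
\end{equation}

For the third contribution we use $j[f_a]=O(\e\omega)$ and
\[
j[h]=n\int uN\Gamma\,du=n\Theta\int MX\,du+O(\delta^{1/2}x).
\]
These give
$q^L=-\lambda\nabla\theta+\e^{-1}n\gamma\Theta\int MX\,du
+O(\e|\nabla\theta|+x+\omega y)$, and therefore
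\begin{equation}\label{qX}
\begin{split}
q^L\cdot\nabla\frac\theta{\Theta^2}\le{}&-\frac{\lambda|\nabla\theta|^2}{\Theta^2}
+\e^{-1}\frac{n\gamma}{\Theta}\,\nabla\theta\cdot\!\int MX\,du\\
&+C\big(\e|\nabla\theta|^2+(x+\omega y)|\nabla\theta|
+\e^{-1}\omega xy+\omega^2y^2\big).
\end{split}
\end{equation}

The two terms containing $\int MX\,du$ in eqs.~(\ref{JX}) and (\ref{qX}) are
of the same order as the dissipation, and could not be absorbed by it for
large $\gamma$. They cancel exactly, by the Onsager--Casimir relation
(\ref{OC}). Young's inequality disposes of all other terms when $\e$ is small,
and leaves
\begin{equation}\label{diss}
\dot\cE+c_0\int\big(\e^{-2}x^2+|\nabla\theta|^2\big)dr\le C\omega^2\cE .
\end{equation}

The mean of $\theta$ is controlled by the conservation laws. Let
$\Theta_\infty$ be the final temperature, or any constant if $\tau<\infty$.
From $\int PZ\,dr=0$ and eq.~(\ref{dec}) we find
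\[
0=\int\Big[c\theta+\tfrac12\int(u^2-3\Theta_\infty)h\,du\Big]dr
=\int\big[(c+\tfrac32n)\theta+O(x+\omega y)\big]dr .
\]
Poincar\'e's inequality then gives
\begin{equation}\label{theta}
\|\theta\|_{H^1}^2\le C\int\big(|\nabla\theta|^2+x^2\big)dr+C\omega^2\cE .
\end{equation}
Since $\p F=X+\theta u/\Theta^2$, the same bound holds for
$\mathcal D_0[h]^2$. The sources add to eq.~(\ref{bal}) at most
$C(\|S_0\|_0\mathcal D_0[h]+\|S_1\|_0\cE^{1/2}+\|S_2\|_{H^{-1}}\|\theta\|_{H^1})$.
With a smaller $c_0$ we thus arrive at
\begin{equation}
\dot\cE+c_0\big(\mathcal D_0[h]^2+\|\theta\|_{H^1}^2\big)\le
C\big(\omega^2\cE+\|S_0\|_0^2+\|S_2\|_{H^{-1}}^2+\|S_1\|_0\cE^{1/2}\big).
\end{equation}
The function $\omega^2$ is integrable in time, so that Gronwall's lemma loses
only a constant, even for $\tau=\infty$. Together with the estimate on
$[0,t_\e]$ this proves
$\|Z\|_{\mathcal X_0}\le C\e^{-p_0}\|S\|_{\mathcal Y_0}$, with $p_0$
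independent of $K$.

It remains to estimate $\nabla^\alpha Z$ for $|\alpha|=l=1,2$. This derivative
has zero total mass and energy. It satisfies eqs.~(\ref{lin}) with the source
$\nabla^\alpha S$ and with the additional fluxes
$\nabla^\alpha J^L(Z)-J^L(\nabla^\alpha Z)$ and
$\nabla^\alpha q^L(Z)-q^L(\nabla^\alpha Z)$. By eq.~(\ref{JL}) these contain
two kinds of terms. The first are derivatives of $h$, $uh$ and $\p h$ of order
at most $l-1$ in $r$. Their coefficients contain a derivative of $T_a$, and
are $O(\e^{-2}\omega)$. The second are derivatives of $\theta$ of order at
most $l$, with coefficients that are $O(\e^{-3})$, in the norm $|\ |_N$ where
they depend on $u$. By eq.~(\ref{mom}) the additional source is therefore
bounded in $\mathcal Y_0$ by $C\e^{-3}\|Z\|_{\mathcal X_{l-1}}$. Two further
applications of the estimate in $\mathcal X_0$ prove (\ref{stab}), with
$p=3p_0+6$.

\section{Solution of the nonlinear equations}

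The state $U=U_a+Z$ solves eqs.~(\ref{kin}) if $Z$ solves eqs.~(\ref{lin})
with the source
\begin{equation}\label{SZ}
S(Z)=-R_a-\Big(\p\cdot J^R,\ \nabla\cdot q^R+\int u\cdot J^Rdu\Big),
\end{equation}
where $J^R$ and $q^R$ are the parts of the fluxes nonlinear in $Z$. The second
term supplies no total mass or energy, by its form. Neither does $R_a$, since
$\int PU_a\,dr$ is constant. From eqs.~(\ref{res}) and (\ref{Nprop}) we have
$\|R_a\|_{\mathcal Y_2}\le C\e^{K-2}$.

For a smooth function $\chi(T)$ put $\Delta_1\chi=\chi(T_a+\theta)-\chi(T_a)$
and $\Delta_2\chi=\Delta_1\chi-\chi'(T_a)\theta$. With $\hat\lambda$ a
primitive of $\lambda$, we have
\begin{equation}
\begin{split}
J^R={}&-\e^{-1}\big[h\nabla\Delta_1\phi+f_a\nabla\Delta_2\phi\big]\\
&-\e^{-2}\big[uh\,\Delta_1\beta+\p h\,\Delta_1(T\beta)
+uf_a\Delta_2\beta+\p f_a\Delta_2(T\beta)\big],\\
q^R={}&-\nabla\Delta_2\hat\lambda
+\e^{-1}\big(j[h]\Delta_1\gamma+j[f_a]\Delta_2\gamma\big).
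\end{split}
\end{equation}
In three dimensions $H^2$ is an algebra of bounded functions. For small
$\|\theta\|_{H^2}$ and $l=2,3$ one has
$\|\Delta_1\chi\|_{H^l}\le C\|\theta\|_{H^l}$ and
$\|\Delta_2\chi\|_{H^l}\le C\|\theta\|_{H^2}\|\theta\|_{H^l}$. Moreover
$|\nabla^\alpha N|\le C\omega^2G\le C\e^{-2}N$ for $|\alpha|=1,2$. Up to fixed
powers of $\e$, $\|h\|_2$ is therefore equivalent to the norm of $hN^{-1/2}$
in the space $H^2$ with values in $L^2(du)$, on which scalar $H^2$ functions
act boundedly by multiplication. Increasing $p$ by an amount independent of
$K$, and using eq.~(\ref{mom}), we obtain
\begin{equation}
\|J^R\|_2+\|q^R\|_{H^2}\le C\e^{-p}
\Big[\|\theta\|_{H^3}\big(\|h\|_2+\|\theta\|_{H^2}\big)
+\|\theta\|_{H^2}\mathcal D_2[h]\Big].
\end{equation}
In each product one factor is bounded in time and the other is square
integrable. This is so because the equations are linear in $f$ at given $T$,
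and it is the reason why no decay of the density perturbation is needed. The
same estimates applied to differences give
\begin{equation}\label{lip}
\|S(Z)-S(Z')\|_{\mathcal Y_2}\le C\e^{-p}
\big(\|Z\|_{\mathcal X_2}+\|Z'\|_{\mathcal X_2}\big)\|Z-Z'\|_{\mathcal X_2}.
\end{equation}

We now choose $K>3p+2$. By eqs.~(\ref{stab}) and (\ref{lip}), the map which
sends $Z$ to the solution of eqs.~(\ref{lin}) with source $S(Z)$ preserves a
ball of radius $C\e^{K-2-p}$ in $\mathcal X_2$. On this ball its Lipschitz
constant is $O(\e^{K-2-3p})$. For small $\e$ it thus has a fixed point, which
yields a solution with $T>0$ and
\begin{equation}\label{final}
\sup_t\|U-U_a\|\le C\e^{K-2-p}.
\end{equation}
For any other solution, the norm of $U-U_a$ in $\mathcal X_2$ over $[0,t]$ is
continuous in $t$ and vanishes at $t=0$. The same inequalities on $[0,t]$
prevent it from leaving the ball, so that the solution is unique.

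To see that $f\ge0$, let $f_-=\min(f,0)$ and multiply the Fokker--Planck
equation by $f_-/G$. As in eq.~(\ref{rough}), the time derivative of
$\iint f_-^2G^{-1}du\,dr$ is at most
$C\e^{-2}(1+\|\nabla T\|_{L^\infty}^2)$ times this integral. The factor is
locally integrable in time, and the integral vanishes initially. Hence
$f_-=0$, and statement 1 is proved.

Since $K$ in eq.~(\ref{final}) is arbitrary and all $U_k$, $I_k$ are bounded
in time, the error of any truncation of the series is of the order of the
first term omitted. Inequalities (\ref{r1})--(\ref{r3}) follow, because
$PI_0=0$ and $[\Phi]_0=(J_D,J_E)$.

Equations (\ref{kin}) are invariant under $(u,\e)\to(-u,-\e)$. If $f_{in}$ is
even in $u$, the terms of odd order in the expansion therefore have an odd
distribution function and no temperature component. Then $w_1=PI_1=0$, and the
error in (\ref{r2}) is $O(\e^2)$. In general, for constant $\beta$ one has
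$j[\bar f]=e^{-\beta s}j[f_{in}]$, and eq.~(\ref{wk0}) gives the value
$-\nabla\cdot j[f_{in}]/\beta$ for the density component of $w_1(0)$. When
this does not vanish, the error at small fixed $t>0$ is exactly of order $\e$.
This proves statement 2.

\section{Entropy production and heat conductivity in the thermal diffusion
regime}

We multiply eqs.~(\ref{kin}) by $-\ln f$ and $1/T$ and integrate. The result
is
\begin{equation}\label{H}
\dot{\mathcal S}=-\int\Big[\int J\cdot\frac{uf+T\p f}{Tf}\,du
+\frac{q\cdot\nabla T}{T^2}\Big]dr=\int\sigma\,dr,
\end{equation}
where the cross terms cancel by eq.~(\ref{OC}). To justify this identity in
time-integrated form, one uses $\ln(f+\zeta G)$ in place of $\ln f$ and lets
$\zeta\downarrow0$. With $\psi=f/G$, the term containing
$G|\p\psi|^2/(\psi+\zeta)$ converges monotonically, and the other terms by
dominated convergence.

Since $f\ln f=G\psi\ln\psi+f\ln G$ and $|\psi\ln\psi|\le1+\psi^2$, the entropy
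is continuous in the norm $\|U\|$. By eq.~(\ref{r1}) it tends, at every $t>0$,
to $\int s_0(w)\,dr$ plus a constant multiple of the conserved mass. On the
other hand, eqs.~(\ref{lim}) and (\ref{ons}) show that the time derivative of
$\int s_0\,dr$ is the integral of
\begin{equation}\label{sig0}
\sigma_0=\frac{|J_D|^2}{nD}+(\lambda+\lambda_B)\frac{|\nabla\Theta|^2}{\Theta^2}.
\end{equation}
For finite times $0<t'<t''\le\tau$ we therefore have
\begin{equation}
\lim_{\e\to0}\int_{t'}^{t''}\!\!\int\sigma\,dr\,dt
=\int_{t'}^{t''}\!\!\int\sigma_0\,dr\,dt,
\end{equation}
which is statement 3. The term in $\lambda_B$, with its factor $5/6$, is the
one found for a prescribed temperature in refs.~\cite{CBEA,Bi}. In the closed
system it is accounted for by the heat flux in the limiting energy equation,
and at positive times no entropy production is lost in the limit.

We close by comparing the transport coefficients with those of
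ref.~\cite{PRM}. The values (\ref{coef}) of $D$ and $D_T$ are the ones
obtained there, and earlier in refs.~\cite{Ni,ZB}. Consider next the heat flux
$\tilde J_q=J_E-\frac32\Theta J_D$. Restoring the mass $m$ and Boltzmann's
constant $k$, with $\rho_B=mn$, we find from eq.~(\ref{limflux})
\begin{equation}\label{cond}
\tilde J_q=-\tilde\lambda\nabla\Theta
-\frac km D_T\Theta\frac{\nabla\rho_B}{\rho_B},\qquad
\tilde\lambda=\lambda+\frac km\Big(\frac{D_T^2}{D\rho_B}+\frac56D\rho_B\Big).
\end{equation}
The last term is absent from eq.~(5.15) of ref.~\cite{PRM}. It comes from the
Hermite function of degree three in eq.~(\ref{f1}), which a displaced
Maxwellian does not contain at first order. It is of the same order as the
term retained there: for $\gamma=0$ it multiplies the contribution of the
particles to $\tilde\lambda$ by $11/6$. The cross coefficient is not affected,
so that the Onsager relation of ref.~\cite{PRM} holds for the exact limit.

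\begin{thebibliography}{99}
\bibitem{PRM} A. P\'erez-Madrid, J. M. Rub\'{\i} and P. Mazur, Physica A
{\bf 212} (1994) 231.
\bibitem{ZB} D. N. Zubarev and A. G. Bashkirov, Physica {\bf 39} (1968) 334.
\bibitem{WT} M. E. Widder and U. M. Titulaer, Physica A {\bf 154} (1989) 452.
\bibitem{HMVW} S. Hottovy, A. McDaniel, G. Volpe and J. Wehr, Commun. Math.
Phys. {\bf 336} (2015) 1259.
\bibitem{CBEA} A. Celani, S. Bo, R. Eichhorn and E. Aurell, Phys. Rev. Lett.
{\bf 109} (2012) 260603.
\bibitem{Bi} J. Birrell, arXiv:1709.06981.
\bibitem{FPS} G. Favre, M. Pirner and C. Schmeiser, Kinet. Relat. Models
{\bf 15} (2022) 823; arXiv:2012.07503.
\bibitem{MW} Y. Mu and D. Wang, arXiv:1904.08277.
\bibitem{LNX} F. Li, J. Ni and Z. Xin, arXiv:2607.17115.
\bibitem{CJ} Y.-P. Choi and J. Jung, arXiv:2601.19110.
\bibitem{LW} J. Li and H. Wen, arXiv:2610.25696.
\bibitem{EGLM} R. Esposito, P. Garrido, J. L. Lebowitz and R. Marra,
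Nonlinearity {\bf 32} (2019); arXiv:1904.13253.
\bibitem{Gr} H. Grad, Phys. Fluids {\bf 6} (1963) 147.
\bibitem{La} M. Lachowicz, Math. Methods Appl. Sci. {\bf 9} (1987) 342.
\bibitem{Ca} R. E. Caflisch, Commun. Pure Appl. Math. {\bf 33} (1980) 651.
\bibitem{GJJ} Y. Guo, J. Jang and N. Jiang, arXiv:0901.2290.
\bibitem{Ta} M. E. Taylor, {\it Partial Differential Equations III: Nonlinear
Equations} (Springer, New York, 1996).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
{\it Linear and Quasilinear Equations of Parabolic Type} (American
Mathematical Society, Providence, 1968), ch.~V.
\bibitem{Ni} G. Nicolis, J. Chem. Phys. {\bf 43} (1965) 1110.
\end{thebibliography}

\end{document}
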